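\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ls}{\lambda_1^{\mathrm s}}
\newcommand{\Ls}{\Lambda^{\mathrm s}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We study the isoperimetric problem for the helicity of rotationally symmetric magnetic fields. We prove that, among solids of revolution of given volume and without cavities, the first symmetric Amp\`erian curl eigenvalue attains its minimum. Every minimiser is a topological ball whose boundary is analytic except for two inward cusps on the axis, a positive distance apart. The cusps have a universal profile: at height $\zeta$ above the tip, the radius is $\zeta\exp\big(-(1+o(1))\sqrt{\tfrac12\log(1/\zeta)}\big)$. The eigenfield is a force-free equilibrium confined by a constant external pressure. The problem without symmetry remains open, but any solid of revolution that solves it is one of these minimisers.
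\end{abstract}

\title{Optimal solids of revolution for Woltjer's variational problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a bounded open set $\Omega\subset\RR^3$, let $\cB(\Omega)$ be the space of divergence-free fields in $L^2(\RR^3)$ that vanish almost everywhere outside $\Omega$. When $\Omega$ is smooth, these are the magnetic fields tangent to $\partial\Omega$. Woltjer's principle \cite{W,LA} selects the fields of least energy $\cE(B)=\|B\|_{L^2}^2$ among those with a given positive helicity
\[
\cH(B)=\frac1{4\pi}\iint B(x)\times B(y)\cdot\frac{x-y}{|x-y|^3}\,dx\,dy .
\]
They are the maximisers in
\begin{equation}\label{eq:lambda}
\frac1{\lambda_1(\Omega)}=\max_{0\neq B\in\cB(\Omega)}\frac{\cH(B)}{\cE(B)},
\end{equation}
and they satisfy $\curl B=\lambda_1(\Omega)B$ in $\Omega$. The number $\lambda_1(\Omega)$ is the first positive \emph{Amp\`erian curl eigenvalue}. If $\Omega$ is invariant under the rotations about the vertical axis $\cZ$, restricting \eqref{eq:lambda} to invariant fields defines the first \emph{symmetric} eigenvalue $\ls(\Omega)\geq\lambda_1(\Omega)$. Peralta-Salas, Perrella and Pfefferl\'e \cite{PPP} showed that equality holds on thin standard solid tori and fails on certain elongated ones.

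This paper is about the dependence on the domain.
\begin{quote}
\emph{Which vessel of given volume holds the most helicity for a given energy?}
\end{quote}
The question is due to Cantarella, DeTurck, Gluck and Teytel \cite{CDGT}. They proved that on a smooth optimal domain the eigenfield has constant non-zero length along the boundary, which excludes the ball. They expected the answer to be a singular solid of revolution: an apple whose two poles touch or, equivalently, a solid torus whose hole has shrunk to a point.

Since then, optimal domains have been obtained under constraints that forbid such singularities, namely convexity \cite{EGP} and a uniform ball condition \cite{G2}. Various smooth domains are known not to be optimal; see \cite{G3}, and \cite{EP,G1} for the flux-free eigenvalue. The related conformally invariant problem, in which energy and volume are replaced by the $L^{3/2}$ norm, was recently solved by Wang and Zhang \cite{WZ}. To our knowledge, neither the existence nor the form of a singular optimal shape has been established, even for rotationally symmetric fields. We establish both in that setting.

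By a \emph{solid of revolution} we mean a bounded connected open set $\Omega$ that is invariant under rotations about $\cZ$, is the interior of its closure, and is a smooth domain near every boundary point off $\cZ$. No regularity is required on the axis. A \emph{cavity} is a bounded component of $\RR^3\setminus\overline\Omega$. Let $\cS$ be the class of solids of revolution without cavities. It contains the ball, the smooth solid tori of revolution and the shape proposed in \cite{CDGT}. Set
\[
\Ls=\inf_{\Omega\in\cS}\ls(\Omega)\,|\Omega|^{1/3}.
\]

\begin{theorem}\label{thm:exist}
The infimum $\Ls$ is attained. It coincides with the infimum over smooth solid tori of revolution. Every minimising sequence of fixed volume has a subsequence that, after vertical translations, converges in measure to a minimiser.
\end{theorem}

The minimisers are indeed apples, but their poles do not touch: the hole of a nearly optimal solid torus collapses onto a segment. We use cylindrical coordinates $(r,\varphi,z)$.

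\begin{theorem}\label{thm:shape}
Up to a vertical translation, every minimiser has the form
\[
\cA=\{r<R,\ |z|<Z(r)\},
\]
where $Z\in C([0,R])$ is positive and analytic on $(0,R)$, and
\[
Z(R)=0,\qquad h:=Z(0)>0,\qquad \lim_{r\to0^+}\frac{Z(r)-h}{r}=+\infty .
\]
The surface $\partial\cA$ is analytic except at the two poles $(r,z)=(0,\pm h)$. The first symmetric eigenfield $B$ is unique up to a factor, is analytic and without zeros in $\cA$, and can be normalised so that $|B|=1$ on $\partial\cA$ away from the poles.
\end{theorem}

Our third theorem determines the singularity. Fix $r_1\in(0,R)$ such that $Z>h$ on $(0,r_1]$. The radius of the cusp at height $\zeta>0$ above the pole is
\[
\varrho(\zeta)=\max\{r\in[0,r_1]: Z(r)\le h+\zeta\}.
\]

\begin{theorem}\label{thm:cusp}
For every minimiser, with $B$ normalised as above, as $\zeta\to0^+$,
\begin{align*}
\varrho(\zeta)&=\zeta\exp\Big(-(1+o(1))\sqrt{\tfrac12\log(1/\zeta)}\Big),\\
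|B(0,h-\zeta)|&=1+\exp\Big(-(1+o(1))\sqrt{2\log(1/\zeta)}\Big).
\end{align*}
\end{theorem}

Thus the cusp is sharper than any cone and blunter than any power cusp, and $B$ is not H\"older continuous up to the pole.

These solids are the only rotationally symmetric candidates in the original problem, where neither the fields nor the competing domains are symmetric.

\begin{corollary}\label{cor:full}
Let $\Omega$ be a solid of revolution, possibly with cavities, such that $\lambda_1(\Omega)|\Omega|^{1/3}\le\lambda_1(\Omega')|\Omega'|^{1/3}$ for all smooth bounded domains $\Omega'$. Then $\lambda_1(\Omega)$ is simple, its eigenfield is symmetric, and $\Omega$ is one of the minimisers described in Theorems \ref{thm:shape} and \ref{thm:cusp}.
\end{corollary}

\begin{remark}\label{rem}
We add three comments.
\begin{enumerate}
\item Theorem \ref{thm:exist} gives the sharp inequality $\Ls\cH(B)\le|\Omega|^{1/3}\cE(B)$ for symmetric fields in any $\Omega\in\cS$. One has $6.38<\Ls<7.07$ (Appendix \ref{app}), while the ball gives $7.24\ldots$.
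\item Extended by zero, $B$ and $\frac12(1-|B|^2)$ are the velocity and pressure of a bounded, compactly supported weak solution of the steady Euler equations. In magnetic terms, $B$ is a spheromak confined by a constant external pressure. Piecewise smooth steady flows supported in thin solid tori were constructed in \cite{DEP}.
\item We do not solve the problem of \cite{CDGT} without symmetry. In particular, we do not prove that $\lambda_1(\cA)=\ls(\cA)$, or that cavities and asymmetric competitors cannot lower the infimum. Nor do we prove that the minimiser is unique.
\end{enumerate}
\end{remark}

The proofs work with the flux function $u$ of the field. Away from the axis, $u$ almost minimises a functional of Alt--Caffarelli type \cite{AC}, and known regularity theory applies. The main work is on the axis, where that functional degenerates. There we use that $u/r^2$ is a subsolution of the Helmholtz equation in $\RR^5$, so that its blow-ups are constants. This forces cusps, and a Rellich identity with a signed remainder keeps them apart. Theorem \ref{thm:cusp} follows from three momentum identities, which give matching upper and lower bounds for the aperture of the cusp at each scale. The relation we obtain between aperture and field strength is the one predicted by the theory of slender axisymmetric cavities (cf.\ \cite{Le,Ga}). Other singularities of axisymmetric free surfaces are studied in \cite{VW}.

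The paper is organised as follows. Section \ref{sec:prelim} reduces the problem to the half-plane. Theorems \ref{thm:exist} and \ref{thm:shape} are proved in Section \ref{sec:shape}, Theorem \ref{thm:cusp} in Section \ref{sec:cusp}, and Corollary \ref{cor:full} in Section \ref{sec:cor}. Four lemmas stated along the way are proved in Sections \ref{sec:axis}--\ref{sec:mom}. Appendix \ref{app} contains a compactness argument and the bounds on $\Ls$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flux functions}

Let $\Pi=\{(r,z):r>0\}$. We also regard functions on $\Pi$ as functions on $\RR^3$ or on $\RR^5=\RR^4\times\RR$, with $r$ the distance to the axis. Throughout, we write
\[
u=r^{1/2}v=rf=r^2w .
\]
Let $X$ be the space of those $u$ for which $f\in H^1(\RR^3)$ and $f/r\in L^2(\RR^3)$. Cutting off near the axis shows that $C_c^\infty(\Pi)$ is dense in $X$. Integrating with respect to $dr\,dz$, set
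\[
\langle u,b\rangle=\int_\Pi\frac{ub}{r},\qquad N(u)=\langle u,u\rangle,\qquad D(u)=\int_\Pi\frac{|\nabla u|^2}{r},\qquad V(u)=\int_{\{u\ne0\}}r .
\]
Integration by parts gives
\begin{equation}\label{eq:forms}
D(u)=\int_\Pi\Big(|\nabla v|^2+\frac{3v^2}{4r^2}\Big)=\int_\Pi\Big(|\nabla f|^2+\frac{f^2}{r^2}\Big)r=\int_\Pi|\nabla w|^2r^3 .
\end{equation}
In particular $w\in H^1(\RR^5)$, and $\Delta w$ will always mean the Laplacian in $\RR^5$.

For smooth solid tori, the next statement is the Grad--Shafranov reduction of \cite{C}; see also \cite[Proposition 2.1]{PPP}.

\begin{proposition}\label{prop:red}
If $\Omega\in\cS$, then $\ls(\Omega)^2$ is the minimum of $D(u)/N(u)$ over non-zero $u\in X$ vanishing a.e.\ outside $\Omega$. The first symmetric eigenfields are the fields $\nabla u\times\nabla\varphi+\ls(\Omega)u\nabla\varphi$ with $u$ a minimiser.
\end{proposition}

\begin{proof}
Let $B\in\cB(\Omega)$ be symmetric. Its Biot--Savart potential $A\in H^1(\RR^3)$ is symmetric and is $O(|x|^{-2})$ at infinity. With $u=rA_\varphi$ and $b=rB_\varphi$ we have $B=\nabla u\times\nabla\varphi+b\nabla\varphi$. The function $u$ is constant on the connected set $\RR^3\setminus(\overline\Omega\cup\cZ)$, so it vanishes there, and $u\in X$. Conversely, any $u\in X$ and any $b$ with $N(b)<\infty$, both vanishing outside $\Omega$, arise in this way.

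The curl exchanges toroidal and poloidal fields, so the two parts of $A$ contribute equally to $\cH(B)=\int A\cdot\curl A$. Hence
\[
\cH(B)=4\pi\langle u,b\rangle,\qquad \cE(B)=2\pi\big(D(u)+N(b)\big).
\]
If $\lambda^2$ is the minimum in the statement, then $\cE(B)\ge2\pi(\lambda^2N(u)+N(b))\geq\lambda\cH(B)$. Equality holds exactly when $u$ is a minimiser and $b=\lambda u$.
\end{proof}

\subsection{The planar variational problem}

We are led to minimise
\[
J(u)=\frac{D(u)V(u)^{2/3}}{N(u)},\qquad 0\ne u\in X .
\]
This quotient is invariant under vertical translations, dilations and multiplication by constants. Its infimum $J_*$ is positive by the Sobolev inequality. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:compact}
Suppose that $N(u_n)=1$, $V(u_n)\le1$ and $D(u_n)\to J_*$. After vertical translations, a subsequence converges a.e.\ to a minimiser $u$ of $J$ with $V(u)=1$.
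\end{lemma}

A minimiser cannot be written as $u_1+u_2$ with $0\neq u_i\in X$ and $u_1u_2=0$. Indeed, one of the two pieces would have no larger quotient $D/N$ and strictly smaller $V$. In particular, minimisers have one sign. After a dilation and a multiplication we may assume that
\[
u\geq0,\qquad D(u)=N(u)=\tfrac32V(u).
\]
We call such a minimiser \emph{normalised}.

\subsection{A key lemma}

\begin{lemma}\label{lem:key}
A normalised minimiser satisfies
\begin{equation}\label{eq:min}
D(u)+V(u)\le D(\tilde u)+V(\tilde u)+2\langle u,u-\tilde u\rangle\qquad\text{for all }\tilde u\in X.
\end{equation}
Moreover, $\Delta w+w\geq0$ in $\RR^5$ and $w$ is bounded.
\end{lemma}

\begin{proof}
Put $N=N(u)$ and $t=(N(\tilde u)/N)^{1/2}\geq\langle u,\tilde u\rangle/N$. By $J(\tilde u)\geq J(u)$ and the inequality between the arithmetic and geometric means,
\[
1+\tfrac65(t-1)\le t^{6/5}\le\Big(\frac{D(\tilde u)}{D(u)}\Big)^{3/5}\Big(\frac{V(\tilde u)}{V(u)}\Big)^{2/5}\le\frac{3}{5N}\big(D(\tilde u)+V(\tilde u)\big).
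\]
As $D(u)+V(u)=\frac53N$, this gives \eqref{eq:min}.

Now take $\tilde w=(w-\varepsilon\phi)_+$, with $0\le\phi\in C_c^\infty(\RR^5)$ depending only on $(r,z)$. Then $V$ does not increase and $0\le w-\tilde w\le\varepsilon\phi$. Letting $\varepsilon\to0^+$ in \eqref{eq:min} gives $\int\nabla w\cdot\nabla\phi\le\int w\phi$ in $\RR^5$. By averaging, this holds for all $\phi\geq0$. The local maximum principle for subsolutions bounds $w$ in terms of its $L^2$ norm.
\end{proof}

\section{Proof of Theorems \ref{thm:exist} and \ref{thm:shape}}\label{sec:shape}

Let $u$ be any normalised minimiser; one exists by Lemma \ref{lem:compact}. We need two lemmas, which are proved in Sections \ref{sec:axis} and \ref{sec:off}.

\begin{lemma}\label{lem:axis}
The support of $w$ in $\RR^5$ is compact. If $x_0$ is a point of the axis in this support, then, as $\rho\to0^+$, the functions $w(x_0+\rho\,\cdot)$ converge weakly in $H^1_{\mathrm{loc}}(\RR^5)$ to a positive constant.
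\end{lemma}

\begin{lemma}\label{lem:off}
The function $u$ is continuous in $\Pi$. After a vertical translation it is even in $z$, and
\[
\Sigma:=\{u>0\}=\{r_0<r<R,\ |z|<Z(r)\}
\]
with $r_0\geq 0$, $Z$ positive and analytic, and $Z(R^-)=0$. The curve $\partial\Sigma\cap\Pi$ is analytic, $u$ is analytic up to it, and
\begin{equation}\label{eq:fb}
\Delta w+w=0\ \text{ in }\Sigma,\qquad |\nabla u|=r\ \text{ on }\partial\Sigma\cap\Pi .
\end{equation}
Moreover, $u_z<0$ at all points of $\overline\Sigma\cap\Pi$ with $z>0$.
\end{lemma}

We first show that $\overline\Sigma$ contains a segment of the axis. In terms of $f$, the equation in \eqref{eq:fb} reads $f_{rr}+f_r/r-f/r^2+f_{zz}+f=0$. Multiply it by $2f_r$ and use $f_r=w+rw_r$. This gives
\begin{equation}\label{eq:rellich}
\partial_r\big(f_r^2-f_z^2+f^2+w^2-1\big)+\partial_z\big(2f_rf_z\big)=-2rw_r^2 .
\end{equation}
On $\partial\Sigma\cap\Pi$ we have $f=w=0$ and $\nabla f=-n$, where $n$ is the outer normal. So the vector field in \eqref{eq:rellich} has normal component $(n_r^2-n_z^2-1)n_r+2n_rn_z^2=0$. Since $w_r\not\equiv0$, integration over $\Sigma$ rules out $r_0>0$. Integrating over $\Sigma\cap\{r>\rho\}$, we get
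\begin{equation}\label{eq:slice}
2\int_{\{r>\rho\}}rw_r^2\le\int_{|z|<Z(\rho)}(f_r^2+f^2+w^2)(\rho,z)\,dz\le CZ(\rho)+2\rho^2\int w_r^2(\rho,z)\,dz .
\end{equation}
Caccioppoli's inequality for the bounded subsolution $w$, with a cutoff depending only on $r$, gives
\[
\int_{\{r<2\varepsilon\}}|\nabla w|^2r^3\le\frac C{\varepsilon^2}\int_{\{r<3\varepsilon\}}w^2r^3\le C\varepsilon^2\sup_{(0,3\varepsilon)}Z .
\]
Averaging \eqref{eq:slice} over $\rho\in(\varepsilon,2\varepsilon)$ and letting $\varepsilon\to0$, we conclude that
\[
h:=\limsup_{r\to0^+}Z(r)\geq c\int_\Sigma rw_r^2>0 .
\]

Next we show that $x_0=(0,h)$, which lies in the support of $w$, is a cusp. Suppose that $Z(\rho_n)\le h+K\rho_n$ for some constant $K$ and some $\rho_n\to0^+$. Then every function $w(x_0+\rho_n\,\cdot)$ vanishes on the half-cylinder $\{r=1,\ z>K\}$. Traces are weakly continuous in $H^1$, so this contradicts Lemma \ref{lem:axis}. Hence $(Z(r)-h)/r\to+\infty$, and in particular $Z(r)\to h$.

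The set $\cA=\{r<R,\ |z|<Z(r)\}$, with $Z(0)=h$, therefore belongs to $\cS$. The segment $\cA\cap\cZ$ is removable for the bounded solution $w$, so $w$ is analytic and positive across it. The field
\begin{equation}\label{eq:B}
B=\nabla u\times\nabla\varphi+u\nabla\varphi=-rw_z\,e_r+rw\,e_\varphi+(2w+rw_r)\,e_z
\end{equation}
is analytic in $\cA$, has no zeros, and satisfies $\curl B=B$. By \eqref{eq:fb}, it is tangent to $\partial\cA$ and has unit length there, away from the poles.

Now let $\Omega\in\cS$, and let $u_\Omega$ be a minimiser in Proposition \ref{prop:red}. Then
\[
\ls(\Omega)^2|\Omega|^{2/3}\geq(2\pi)^{2/3}J(u_\Omega)\geq(2\pi)^{2/3}J_*,
\]
with equality for $\Omega=\cA$. So $\Ls$ is attained. If equality holds for $\Omega$, then $u_\Omega$ minimises $J$ and is non-zero a.e.\ in $\Omega$. After a dilation and a translation, $\Omega$ agrees a.e.\ with the set $\cA$ built from $u_\Omega$. Both sets are the interiors of their closures, so they are equal. Every choice of $u_\Omega$ has one sign, so the eigenfield is unique up to a factor. This proves Theorem \ref{thm:shape}.

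The functions $(u-1/j)_+$ converge to $u$ in $X$. They have compact support in $\Sigma$, because $u\le Cr^2$. As $\Sigma$ is simply connected, each support lies in a smooth closed disk contained in $\Sigma$. The corresponding solid tori form a minimising sequence.

Finally, let $\Omega_n$ be any minimising sequence with $|\Omega_n|=2\pi$. Apply Lemma \ref{lem:compact} to suitable multiples of $u_{\Omega_n}$. Along a translated subsequence, $\liminf\mathbf 1_{\Omega_n}\geq\mathbf 1_{\Omega}$ a.e.\ for a minimiser $\Omega$ of volume $2\pi$. Hence $|\Omega_n\triangle\Omega|\to0$, and Theorem \ref{thm:exist} is proved.

\section{Proof of Theorem \ref{thm:cusp}}\label{sec:cusp}

The statement is invariant under dilations, so we keep $u$ normalised. We move the origin to the upper pole and set $\varrho(z)=0$ for $z\le0$. The function $\varrho$ is non-decreasing, and the aperture $\alpha(z)=\varrho(z)/z$ tends to $0$ as $z\to0^+$. Fix $0<z_1<\min\{h,1\}$ such that $Z(r_1)>h+z_1$ and $\alpha\le1$ on $(0,z_1]$. For small $\delta>0$, define
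\[
M=\delta+\delta\int_\delta^{z_1}\frac{\alpha(z)^2}{z^2}\,dz,\qquad \ell=\frac12\log\frac1M,\qquad k=2w(0,-\delta),\qquad G=k-1 .
\]
By \eqref{eq:B}, $k$ is the field strength on the axis at depth $\delta$ below the pole. The quantity $M$ will control the oscillation of $w$ at scale $\delta$. Note that $\delta\le M\to0$, that $M/\delta$ is non-increasing in $\delta$, and that $\alpha(\delta)^2\le CM$.

We rescale by $\delta$ and use the variable $s=r^2/2$. Set
\[
w^\delta(x)=w(\delta x),\qquad u^\delta=r^2w^\delta,\qquad \psi=ks-u^\delta,\qquad S(z)=\frac{\varrho(\delta z)^2}{2\delta^2}.
\]
In the rescaled variables, $B$ and $\Sigma$ stand for $B(\delta\,\cdot)$ and $\delta^{-1}\Sigma$. We put $p=\frac12(|B|^2-1)$ and $\cZ_+=\{r=0,\ z\geq0\}$. We work in boxes $\{r,|z|\le T\}$ with $T\geq2$. Constants may depend on $T$ and on test functions, but not on $\delta$. For instance, $S\le CM$. Let $\Gamma(x)=(8\pi^2|x|^3)^{-1}$ be the Newtonian kernel of $\RR^5$.

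The first lemma, proved in Section \ref{sec:pot}, is potential-theoretic.

\begin{lemma}\label{lem:pot}
The field $B$ is bounded. For small $\delta$, the following hold in $\{r,|z|\le T\}$.
\begin{enumerate}
\item[(a)] Let $\nu$ be the restriction of the measure $\Delta w^\delta+\delta^2w^\delta\geq0$ to $\{s\le S(2T),\ 0\le z\le2T\}$, and let $U=\Gamma*\nu$. The mass of $\nu$ is at most $CS(2T)$, and $U\le CS(2T)/r^2$. Moreover,
\[
\tfrac k2-w^\delta=U+W,\qquad |W|\le CM,\qquad|\nabla W|\le C_0M(T\delta)/T\le C_0M,
\]
with $C_0$ independent of $T$.
\item[(b)] We have $|\psi|\le C\min\{s,M\}$ and $0\le\psi_z\le CM/r$. On compact sets disjoint from $\cZ_+$, we have $|w^\delta-\frac k2|+|\nabla w^\delta|\le CM$.
\item[(c)] For $0<\tau<1$ and $S(z+\tau)\le s\le1$,
\[
kS(z-\tau)-C_\tau M\sqrt s\le\psi(s,z)\le kS(z+\tau)+C_\tau M\sqrt s .
\]
\item[(d)] We have $cM\le\delta G'(\delta)\le CM$ with $c>0$.
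\end{enumerate}
\end{lemma}

Fix a smooth function $\chi=\chi(s)$ with values in $[0,1]$, equal to $1$ for $s\le\frac12$ and to $0$ for $s\geq1$. For $j=1,2$ and $\eta\in C_c^2(\RR)$, set
\[
I_j(z)=\int_0^1\chi\,\psi^j\,\frac{ds}{2s},\qquad P(\eta)=-\int_\Pi p\,\eta(z)\,\partial_r\chi\,dr\,dz-\int_{-\infty}^0p(0,z)\eta(z)\,dz .
\]
The second lemma, proved in Section \ref{sec:mom}, expresses the balance of forces.

\begin{lemma}\label{lem:mom}
We have $G>0$ and $G\to0$ as $\delta\to0$. For every non-negative $\eta\in C_c^2(\RR)$,
\begin{align}
6G\int\eta S\,dz&\le\int\eta''I_2\,dz+CM^2,\label{eq:lower}\\
k\int\eta''I_1\,dz&\le P(\eta)+o(M).\label{eq:upper}
\end{align}
\end{lemma}

By Helly's theorem, every sequence $\delta\to0$ has a subsequence along which $S/M$ converges pointwise to a non-decreasing function $a$, which vanishes on $(-\infty,0]$. By parts (b) and (c) of Lemma \ref{lem:pot},
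\begin{equation}\label{eq:limit}
\frac{I_j}{M^j\ell}\to a^j\qquad\text{a.e.\ and locally boundedly.}
\end{equation}
On the axis, $p(0,z)$ is non-negative and decreasing for $z<0$. Part (b) therefore gives $P(\eta)=O(G+M)$. If $G=o(M\ell)$ along the sequence, then \eqref{eq:upper} and \eqref{eq:limit} show that $a$ is concave on $\RR$. Hence
\begin{equation}\label{eq:zero}
G=o(M\ell)\quad\Longrightarrow\quad a\equiv0 .
\end{equation}

\medskip\noindent\emph{Step 1: $M=o(G)$.} Suppose instead that $G=O(M)$ along a sequence. By \eqref{eq:zero}, $S=o(M)$, so $U=o(M)$ away from $\cZ_+$. Along a subsequence, $(2w^\delta-1)/M=(G-2U-2W)/M$ converges in $C^1_{\mathrm{loc}}(\RR^5\setminus\cZ_+)$ to a harmonic function $\Phi$. This function is locally bounded near $\cZ_+$, so it is harmonic in $\RR^5$. We have $\Phi_z\le0$, and $\Phi_z(0,-1)<0$ by (d). Liouville's theorem and the rotational symmetry give $\Phi=\beta-cz$ with $c>0$. By \eqref{eq:B},
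\[
\frac{P(\eta)}M\to\int_0^\infty(\beta-cz)\eta\,dz .
\]
Take $\eta\geq0$ equal to $(T-z)_+^3$ for $z\geq-1$ and to $0$ for $z\le-2$. For $T$ large, the limit is negative.

On the other hand, $I_1=\int\chi U\,ds+\int\chi W\,ds$. The first term is non-negative, and is $o(M)$ on $[-2,-1]$. The second, divided by $M$, converges uniformly to an affine function of $z$. As $\eta''\geq0$ outside $[-2,-1]$, we get $\liminf M^{-1}\int\eta''I_1\geq0$. This contradicts \eqref{eq:upper}.

By (b), it now follows that
\begin{equation}\label{eq:P}
\frac{P(\eta)}G\to\int_0^\infty\eta\,dz .
\end{equation}

\medskip\noindent\emph{Step 2: the ratio $\theta=M\ell/G$ stays between two positive constants.} Let a dot denote the derivative with respect to $t=\log(1/\delta)$. Then $\dot M=\alpha^2-M$ a.e., and $\dot G=o(G)$ by (d) and Step 1. Hence
\begin{equation}\label{eq:theta}
\dot\theta/\theta=\alpha^2/M-1+o(1).
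\end{equation}
Recall that $\alpha(\delta)^2=2S(1)$. By \eqref{eq:zero}, $\alpha^2\le M/4$ whenever $t$ and $\theta$ are both large enough. So \eqref{eq:theta} bounds $\theta$ from above.

Taking $\eta$ supported in $(1,2)$ in \eqref{eq:lower} gives $\alpha^2/M\le C\theta$. If $\theta$ were sufficiently small at some late time, it would remain so by \eqref{eq:theta}, and we would have $\dot M\le-M/2$ from then on. Then (d) would give $G(t)\le C\int_t^\infty M\le CM(t)$, contradicting Step 1.

\medskip\noindent\emph{Step 3: the aperture.} Take any sequence along which $S/M\to a$ and $1/\theta\to\gamma\in(0,\infty)$. Passing to the limit in \eqref{eq:lower} and \eqref{eq:upper}, with the help of \eqref{eq:limit} and \eqref{eq:P}, gives
\[
(a^2)''\geq6\gamma a,\qquad a''\le\gamma\mathbf 1_{\{z>0\}}
\]
in the sense of distributions. The second inequality implies $a\le\gamma z^2/2$.

We claim that $a>0$ on $(0,\infty)$. Otherwise $a$ vanishes on some $(0,z_0)$. Then $\alpha^2/M\to0$ on arbitrarily long intervals of time, and \eqref{eq:theta} contradicts Step 2.

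Now multiply the first inequality by the derivative of the convex function $a^2$ and integrate. We get $((a^2)')^2\geq8\gamma a^3$, that is, $(\sqrt a)'\geq\sqrt{\gamma/2}$ on $(0,\infty)$. Therefore $a=\gamma z_+^2/2$. Evaluating at $z=1$, we conclude that
\begin{equation}\label{eq:aperture}
\alpha(\delta)^2=(1+o(1))\,G/\ell .
\end{equation}

\medskip\noindent\emph{Step 4: the equation for $G$.} Along the same sequence, we may assume that the measures $(\Delta w^\delta+\delta^2w^\delta)/M$ converge locally weakly to a measure $\nu_\infty$ on $\cZ_+$. For fixed $r>0$ we have $\psi/M=r^2U/M+O(r^2)$. As $r\to0$, the kernels $r^2\Gamma(r,\cdot)$ form an approximate identity on $\RR$ of mass $1/(4\pi^2)$. Letting first $\delta\to0$ and then $r\to0$ in (c), we find $\nu_\infty=4\pi^2a\,dz$.

We have $\delta G'=2(U_z+W_z)(0,-1)$. By Step 2, $\limsup_{\delta\to0}M(T\delta)/M(\delta)$ is bounded independently of $T$. So, by (a), the contribution of $W$ to $\delta G'/M$ is $O(1/T)$ in the limit. Letting $T\to\infty$,
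\[
\frac{\delta G'}M\to2\int_0^\infty\frac{3}{8\pi^2(1+z)^4}\,4\pi^2\,\frac{\gamma z^2}2\,dz=\frac\gamma2 .
\]
Thus $\dot G=-(1+o(1))G/(2\ell)$. By Step 2, $2\ell=(1+o(1))\log(1/G)$. Hence $\frac{d}{dt}\log^2(1/G)\to2$, and
\[
\log(1/G)=(1+o(1))\sqrt{2t}.
\]
By \eqref{eq:aperture}, $\log(1/\alpha)=(1+o(1))\sqrt{t/2}$. These are the two assertions of Theorem \ref{thm:cusp}.

\section{Proof of Corollary \ref{cor:full}}\label{sec:cor}

Let $B$ be any maximiser in \eqref{eq:lambda}, scaled so that $\cE(B)=3|\Omega|$. By local elliptic regularity, $B$ is smooth in $\Omega$ and up to $\partial\Omega\setminus\cZ$. Every compact set lies in smooth domains of almost the same volume. So every compactly supported divergence-free $\tilde B\in L^2$ satisfies
\begin{equation}\label{eq:opt}
\lambda_1(\Omega)|\Omega|^{1/3}\cH(\tilde B)\le\cE(\tilde B)\,|\supp\tilde B|^{1/3},
\end{equation}
with equality for $B$.

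We first recall the boundary condition of \cite{CDGT}. Transport $B$, as a $2$-form, by the flow of a vector field $Y\in C_c^\infty(\RR^3\setminus\cZ)$. The helicity is constant. The energy and the volume have derivatives $-\int_{\partial\Omega}|B|^2Y\cdot n$ and $\int_{\partial\Omega}Y\cdot n$. Hence $|B|=1$ on $\partial\Omega\setminus\cZ$.

Next we show that $|B|\geq1$ in $\Omega$, by opening a thin slit along the field, as in optimal design \cite{KS}. Suppose that, in Cartesian coordinates centred at an interior point, $B(0)=\beta e_3$ with $0\le\beta<1$. Let
\[
A=-\beta\,g_1(x_1)\,g_2(x_2/L,x_3/L)\,e_2,
\]
where $g_1,g_2\in C_c^\infty$, $g_1(x_1)=x_1$ on $[0,1]$ and $g_2=1$ on $[-1,1]^2$. Then $\curl A=-\beta e_3$ on $Q=(0,1)\times(-L,L)^2$. If $\int g_1'^2$ is close to $1$, $\int g_2^2$ is close to $4$ and $L$ is large, then $\int|\curl A|^2<|Q|$.

Near $0$, the field $\beta e_3-B$ has a potential of size $O(|x|^2)$. Cutting it off at scale $\varepsilon$, outside $\varepsilon Q$, gives a field $A_\varepsilon$ with $A_\varepsilon=O(\varepsilon^2)$ and $\curl A_\varepsilon=O(\varepsilon)$. The field $\tilde B=B+\curl(\varepsilon A(\cdot/\varepsilon)+A_\varepsilon)$ vanishes on $\varepsilon Q$, and
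\[
\cE(\tilde B)=\cE(B)+\varepsilon^3\int|\curl A|^2+O(\varepsilon^4),\qquad\cH(\tilde B)=\cH(B)+O(\varepsilon^4).
\]
This contradicts \eqref{eq:opt} for small $\varepsilon$.

Suppose that $\Omega$ has a cavity. For small $\varepsilon>0$, the function $q=r^2+\varepsilon z^2$ attains its maximum over the closure of the cavity at a point $x\in\partial\Omega\setminus\cZ$. There $\nabla q$ is normal to $\partial\Omega$ and points into $\Omega$, so $\nabla q\cdot\nabla|B|^2\geq0$. The field line through $x$ stays in the boundary, and $(B\cdot\nabla)B=\frac12\nabla|B|^2$. Along this line, the second derivative of $q$ at $x$ is $\nabla^2q(B,B)+\frac12\nabla q\cdot\nabla|B|^2>0$. This is impossible at a maximum, so $\Omega\in\cS$.

Suppose that $B_1,B_2$ are $L^2$-orthogonal maximisers, scaled as above. The boundary condition applies to $B_1$, $B_2$ and $(B_1+B_2)/\sqrt2$, so $B_1,B_2$ form an orthonormal tangent frame on $\partial\Omega\setminus\cZ$. The dual $1$-forms are closed, since $n\cdot\curl B_i=0$. The surface is therefore flat. But its Gauss curvature is positive where $q$ is maximal on $\overline\Omega$.

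Thus $\lambda_1(\Omega)$ is simple. The rotation group is connected, so $B$ is symmetric and $\ls(\Omega)=\lambda_1(\Omega)$. Comparison with smooth solid tori of revolution and Theorem \ref{thm:exist} give $\ls(\Omega)|\Omega|^{1/3}\le\Ls$, as required.

\section{Proof of Lemma \ref{lem:axis}}\label{sec:axis}

The argument is a version of the non-degeneracy estimate of \cite{AC}. For $O\subset\RR^3$, set
\[
e(O)=\int_O\big(|\nabla f|^2+f^2/r^2+\mathbf 1_{\{f>0\}}\big)\,dx .
\]
Let $O$ be a ball $\BB_\rho(x_0)$ centred on the axis, or the exterior of such a ball. For $0<d\le1$, let $O_d=\{x\in O:\dist(x,\partial O)>d\}$. Taking $\tilde u=(1-\dist(\cdot,O^c)/d)_+\,u$ in \eqref{eq:min} gives
\begin{equation}\label{eq:cut}
e(O_d)\le C\big(d^{-1}\|f\|_{L^2(O)}\,e(O)^{1/2}+d^{-2}\|f\|_{L^2(O)}^2\big).
\end{equation}
The Sobolev inequality gives $\|f\|_{L^6(O)}^2\le Ce(O)$, with $C$ independent of $\rho$. For balls this uses $f^2/\rho^2\le f^2/r^2$. By H\"older's inequality, $\|f\|_{L^2(O)}^2\le Ce(O)^{5/3}$. So there is a constant $c>0$ such that $e(O)\le cd^3$ implies $e(O_d)\le c(d/2)^3$. Iterating,
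\[
e(O)\le cd^3\quad\Longrightarrow\quad f=0\text{ a.e.\ in }O_{2d}.
\]
Applied to the exterior of a large ball, this shows that the support is compact. It also gives $e(\BB_\rho(x_0))\geq c'\rho^3$ for $\rho\le1$, whenever $x_0$ lies both on the axis and in the support.

By Caccioppoli's inequality, the functions $w(x_0+\rho\,\cdot)$ are bounded in $H^1_{\mathrm{loc}}(\RR^5)$, uniformly for $x_0$ on the axis and $\rho$ bounded. Consequently,
\begin{equation}\label{eq:morrey}
e(\BB_\rho(x_0))\le C\rho^3 .
\end{equation}
Let $m_\rho$ be the essential supremum of $w$ on $\BB_{2\rho}(x_0)$. For $x_0$ as in the lemma, \eqref{eq:cut} with $O=\BB_{2\rho}(x_0)$ and $d=\rho$ gives $c'\le C(m_\rho+m_\rho^2)$. Hence $m=\lim_{\rho\to0}m_\rho>0$.

The function $w+C|x|^2$ is subharmonic in $\RR^5$, so the means of $w$ over the five-dimensional balls about $x_0$ also tend to $m$. It follows that $w(x_0+\rho\,\cdot)\to m$ in $L^1_{\mathrm{loc}}$, and hence weakly in $H^1_{\mathrm{loc}}$.

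\section{Proof of Lemma \ref{lem:off}}\label{sec:off}

For a disk $O\Subset\Pi$, let $F_O(v)=\int_O(|\nabla v|^2+r\mathbf 1_{\{v>0\}})$. We use the following regularity theorem for almost-minimisers in the plane. Suppose that $0\le v\in H^1$ in a disk $O_0\Subset\Pi$, and that
\begin{equation}\label{eq:almost}
F_O(v)\le(1+C\rho)F_O(\tilde v)
\end{equation}
for every disk $O\Subset O_0$ of radius $\rho$ and every $\tilde v\geq0$ with the same trace on $\partial O$. Then $v$ is locally Lipschitz \cite{DT}, and near each of its boundary points in $O_0$, the set $\{v>0\}$ is the region on one side of a $C^{1,\beta}$ graph, for some $\beta>0$ (\cite{DET} and \cite[Corollary 1.3]{STV}).

To check \eqref{eq:almost}, put $g=\tilde v-v$. By \eqref{eq:min}, \eqref{eq:forms}, the boundedness of $v$ and Poincar\'e's inequality,
\[
F_O(v)-F_O(\tilde v)\le C\int_O(|g|+g^2)\le C\rho\int_O(|\nabla g|+|\nabla g|^2)\le C\rho\big(F_O(v)+F_O(\tilde v)\big).
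\]
The last step uses $2|\nabla v|\le|\nabla v|^2+\mathbf 1_{\{v>0\}}$, and the same for $\tilde v$. So \eqref{eq:almost} holds when $O_0$ is small.

Thus $\Sigma$ is open,  and it is connected because minimisers do not split. Variations supported in $\Sigma$ give the equation in \eqref{eq:fb}, so $u$ is $C^{1,\beta}$ up to $\partial\Sigma\cap\Pi$. Domain variations in \eqref{eq:min} then give $|\nabla u|=r$. Analyticity follows by the hodograph transform \cite{KN,AC}.

For the symmetry we use polarisation, as in \cite{BS}. First observe that two normalised minimisers that are equal and positive on a non-empty open set coincide. Indeed, by analyticity they agree on a component of the intersection of their positivity sets. Both vanish on the boundary of this component in $\Pi$, so by connectedness it is the whole positivity set of each.

For $a\in\RR$, let $u_a(r,z)=u(r,2a-z)$. Consider the function equal to $\max\{u,u_a\}$ for $z<a$ and to $\min\{u,u_a\}$ for $z>a$. It has the same $D$, $N$ and $V$ as $u$, so it is a normalised minimiser. It agrees with $u$ or with $u_a$ on an open set where it is positive, and hence everywhere. So $u-u_a$ has one sign in $\{z<a\}$.

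Translate so that $\{z=0\}$ bisects the integral $N(u)$. For $a>0$, the region $\{z<a\}$ carries more than half of this integral, since $\Sigma$ is connected. Hence $u\geq u_a$ there. Together with the analogous statement for $a<0$, this shows that $u$ is even in $z$ and non-increasing in $|z|$. The bounded connected set $\Sigma$ thus has the stated form, for some positive function $Z$.

By the strong maximum principle, $u_z<0$ in $\Sigma\cap\{z>0\}$. Suppose that $u_z=0$ at a point of $\partial\Sigma\cap\Pi$ with $z>0$. The tangent there is vertical, and differentiating $|\nabla u|^2=r^2$ along the boundary gives $u_{zr}=0$. This contradicts Hopf's lemma. So the upper boundary has no vertical tangents. This shows that $Z$ is analytic and that $Z(R^-)=0$.

\section{Proof of Lemma \ref{lem:pot}}\label{sec:pot}

Since $\Delta B=-B$ in $\cA$, the function $\max\{|B|,1\}$, extended by $1$, is a continuous subsolution of the Helmholtz equation in $\RR^3\setminus\cZ$. By \eqref{eq:morrey}, its mean square on a ball centred at $x$ of radius $r(x)/2$ is bounded independently of $x$. The mean value inequality shows that $B$ is bounded.

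\medskip\noindent\emph{Proof of (a).} The measure $\mu=\Delta w+w\geq0$ in $\RR^5$ is supported on the boundary of $\{w>0\}$, and
\[
w=\Gamma*w-\Gamma*\mu .
\]
Here $\Gamma*w$ is bounded and Lipschitz, so $\Gamma*\mu$ is bounded. Let $\cC=\{r<r_1,\ |z|<z_1\}$, and let $\mu_\zeta$ be the restriction of $\mu$ to $\cC\cap\{z\le\zeta\}$. It is supported in $\{r\le\varrho(\zeta),\ 0\le z\le\zeta\}$. As $r^{-2}$ is harmonic off the axis, the maximum principle gives
\begin{equation}\label{eq:mass}
\Gamma*\mu_\zeta\le C\varrho(\zeta)^2/r^2,\qquad\mu_\zeta(\RR^5)\le C\zeta\varrho(\zeta)^2 .
\end{equation}
The second bound follows from the first, evaluated at $(r,z)=(\zeta,0)$.

The function $U$ is the rescaling of $\Gamma*\mu_{2T\delta}$, so \eqref{eq:mass} gives the claims on $\nu$ and $U$. On $\{r,|z|\le T\delta\}$, it also gives
\[
|\nabla(w+\Gamma*\mu_{2T\delta})|\le C+C\int_{2T\delta}^{z_1}\frac{\mu_\zeta(\RR^5)}{\zeta^5}\,d\zeta\le C_0\frac{M(T\delta)}{T\delta},
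\]
with constants independent of $T$. This is the bound on $\nabla W$. Finally, $W(0,-1)=-U(0,-1)=O(M)$.

\medskip\noindent\emph{Proof of (b).} We have $\psi=r^2(U+W)$, and $w$ is bounded. This gives the bound on $\psi$. The bound away from $\cZ_+$ is immediate from (a). Next, $\psi_z=-r^2w^\delta_z=rB_r\geq0$. Where $s\geq4S(2T)$, interior estimates for the harmonic function $U$ give $\psi_z\le CM/r$. Elsewhere $\psi_z\le Cr\le CM/r$, as $B$ is bounded.

\medskip\noindent\emph{Proof of (c).} In the variables $(s,z)$,
\begin{equation}\label{eq:psi}
2s\psi_{ss}+\psi_{zz}=\delta^2u^\delta\quad\text{in }\Sigma,
\end{equation}
and $\psi\le ks$, with equality outside $\Sigma$. Fix $z_0$ and consider, for $|z-z_0|\le\tau$ and $s\le1$, the barrier
\[
H=C_1M\big((z-z_0)^2/\tau^2+(4\tau^{-2}+2)\sqrt s\,\big).
\]
If $C_1$ is large, then $2sH_{ss}+H_{zz}\le-C_1M\le-\delta^2u^\delta$. Also, $H\geq|\psi|+kS(z_0+\tau)$ where $|z-z_0|=\tau$ or $s=1$.

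The rectangle $S(z_0+\tau)<s<1$ lies in $\Sigma$, and the maximum principle gives $\psi-H\le kS(z_0+\tau)$ on it. On the bottom of the rectangle $S(z_0-\tau)<s<1$, and at its points outside $\Sigma$, we have $\psi=ks\geq kS(z_0-\tau)$. Hence $\psi+H\geq kS(z_0-\tau)$ on this second rectangle. Now set $z=z_0$.

\medskip\noindent\emph{Proof of (d).} We have $G'=-2w_z(0,-\delta)$, so the upper bound follows from (b). For the lower bound, note that $|\nabla w|=1/r$ on the free boundary. So $\mu$ has density $2\pi^2r^2$ with respect to arclength on $\partial\Sigma\cap\Pi$, and this curve contains the points $(\varrho(z),z)$. Differentiating $w=\Gamma*w-\Gamma*\mu$, we get
\[
-w_z(0,-\delta)\geq c\int_\delta^{z_1}\frac{\varrho(z)^2}{z^4}\,dz-C .
\]
It remains to bound $-w_z(0,-\delta)$ below by a positive constant. By Lemma \ref{lem:off} and the strong maximum principle, $-w_z>0$ on the compact set $\partial\cC\cap\overline\cA$. So, for small $c>0$, the solution $-w_z-cw$ of the Helmholtz equation is non-negative on the boundary of $\cC\cap\cA\subset\RR^5$, except possibly at the origin. It is bounded below, a point has zero capacity, and $\cos z$ is a positive solution on $\overline\cC$. The maximum principle therefore gives $-w_z\geq cw$ in $\cC\cap\cA$. Finally, $w(0,-\delta)$ has a positive limit, by Lemma \ref{lem:axis} and (b).

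\section{Proof of Lemma \ref{lem:mom}}\label{sec:mom}

We work in the rescaled variables and use Lemma \ref{lem:pot}(b) repeatedly. We also use $\delta^2\le M^2$, and the inequality $\eta'^2\le C\eta$, valid for every non-negative $\eta\in C_c^2(\RR)$.

The radial component of $(B\cdot\nabla)B=\nabla p$ can be written as
\[
\partial_r(B_r^2-p)+\partial_z(B_rB_z)=(B_\varphi^2-B_r^2)/r .
\]
There is no flux through the free boundary, where $p=B\cdot n=0$. We test against $\eta\chi$. Since $B_\varphi=O(\delta r)$, and $B_r=O(M)$ on the support of $\partial_r\chi$, we obtain
\begin{equation}\label{eq:radial}
P(\eta)=\int_\Sigma\Big(\eta\frac{B_r^2}r-\eta'B_rB_z\Big)\chi\,dr\,dz+O(M^2).
\end{equation}
Now $B$ is bounded, $B_r\geq0$, and
\[
\int_{-T}^T\frac{B_r}r\,dz=w^\delta(r,-T)-w^\delta(r,T)\le C\min\{1,M/r^2\}.
\]
So the right-hand side of \eqref{eq:radial} is $O(\sqrt M)$. As $\delta$ decreases to $0$, the number $k$ decreases strictly to some $k_0\geq0$, and $P(\eta)\to\frac12(k_0^2-1)\int_0^\infty\eta$. Hence $k_0=1$, which proves the first assertion.

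For \eqref{eq:lower} we use the identities associated with vertical translations and horizontal dilations. Put $g=k^2-1$ and consider the following vector fields in the $(s,z)$-plane:
\begin{align*}
Y_1&=\Big(-2\psi_s\psi_z,\ \ \psi_s^2-\frac{\psi_z^2}{2s}-g\Big),\\
Y_2&=\Big(2\psi\psi_s-s\psi_s^2+\frac{\psi_z^2}2-gs,\ \ \frac{\psi\psi_z}s-\psi_s\psi_z\Big).
\end{align*}
By \eqref{eq:psi} and the boundedness of $B$ and $w$, in $\Sigma$ we have
\[
\Div Y_1=O(\delta^2),\qquad\Div Y_2=\psi_s^2+\frac{\psi_z^2}s-g+O(\delta^2).
\]
On the free boundary, $\psi=ks$ and a normal vector is $n=(k-\psi_s,-\psi_z)$. There
\[
Y_1\cdot n=-\psi_z\Theta,\qquad Y_2\cdot n=s(k-\psi_s)\Theta,\qquad\Theta:=1-(k-\psi_s)^2-\frac{\psi_z^2}{2s},
\]
and $\Theta=0$ by \eqref{eq:fb}. There is no flux through the axis either, since the first components of $Y_1$ and $Y_2$ tend to $0$ uniformly as $s\to0$.

Let $\Sigma_z$ be the set of $s\in(0,1)$ with $(s,z)\in\Sigma$, and define
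\[
A(z)=|(0,1)\setminus\Sigma_z|,\qquad E(z)=\int_{\Sigma_z}\chi\psi_s^2\,ds,\qquad F(z)=\int_{\Sigma_z}\chi\frac{\psi_z^2}{2s}\,ds .
\]
Choose a compactly supported $\xi(z)$ such that $\xi'-\eta$ is supported in $(-2,-1)$. We test $Y_1$ against $\xi\chi$ and $Y_2$ against $\eta\chi$. The terms quadratic in $\psi$ that involve $\chi'$ or $\xi'-\eta$ are $O(M^2)$. The terms containing $g$ would integrate to zero over the whole half-plane, so they reduce to integrals over the complement of $\Sigma$. We find
\begin{align*}
\int\eta\,(E-F+gA)\,dz&=O(M^2),\\
\int\eta\,(E+2F+gA)\,dz&=\int\eta''I_2\,dz+\int_\Sigma\eta'\chi\psi_s\psi_z\,ds\,dz+O(M^2).
\end{align*}
We have $|\eta'\psi_s\psi_z|\le\eta\psi_s^2+C\psi_z^2$. Moreover, $0\le\psi_z\le CM/\sqrt s$ and $\int_{-T}^T\psi_z\,dz\le CM$, so $\int_{-T}^T\int_0^1\psi_z^2\,ds\,dz\le CM^2$. Adding twice the first identity to the second gives
\[
\int\eta\,(2E+3gA)\,dz\le\int\eta''I_2\,dz+CM^2 .
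\]

The function $u^\delta$ vanishes at $s=0$ and at $s=S(z)$. So the integral of $\psi_s$ over $\Sigma_z\cap(0,S(z))$, a set of length $S-A$, equals $k(S-A)$. The Cauchy--Schwarz inequality gives $S-A\le E$. For small $\delta$ we have $2G\le g\le\frac13$, and therefore
\[
\int\eta\,(E+6GS)\,dz\le\int\eta''I_2\,dz+CM^2 .
\]
This proves \eqref{eq:lower}. Since $I_2\le CM^2\ell$, it also shows that $\int_{-T}^TE\,dz=o(M)$.

Finally, in terms of $\psi$, the identity \eqref{eq:radial} reads
\[
P(\eta)=k\int\eta''I_1\,dz+\int_\Sigma\Big(\eta\Big(\frac{\psi_z}{2s}\Big)^2+\eta'\psi_s\frac{\psi_z}{2s}\Big)\chi\,ds\,dz+O(M^2).
\]
The integral over $\Sigma$ is at least $-C\int_{-T}^TE\,dz$, which is $o(M)$. This proves \eqref{eq:upper}.

\appendix

\section{Proof of Lemma \ref{lem:compact} and of the bounds in Remark \ref{rem}}\label{app}

The functions $f_n=u_n/r$ are bounded in $H^1(\RR^3)$. On each cube $Q$ of the unit lattice,
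\[
\|f_n\|_{L^2(Q)}^2\le C\,|Q\cap\{f_n\ne0\}|^{2/3}\,\|f_n\|_{H^1(Q)}^2 .
\]
Summing, we find a cube that meets $\{f_n\neq0\}$ in volume at least $c>0$. This set is rotationally symmetric and has volume at most $2\pi$, so the cube lies at bounded distance from the axis. After a vertical translation, it lies in a fixed ball.

For $L$ large, take radial functions with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\le C/L$, such that $\chi_1=1$ on $\BB_L(0)$ and $\chi_1=0$ outside $\BB_{2L}(0)$. Then $V(\chi_1u_n)\le1$ and $V(\chi_2u_n)\le1-c/(2\pi)$. By the definition of $J_*$,
\[
D(u_n)+CL^{-2}\geq D(\chi_1u_n)+D(\chi_2u_n)\geq J_*+c'N(\chi_2u_n),
\]
with $c'>0$ independent of $L$. So no mass escapes to infinity. By Rellich's theorem, a subsequence of $f_n$ converges in $L^2(\RR^3)$ and a.e. The limit has $N=1$, $D\le J_*$ and $V\le1$. It is therefore a minimiser with $V=1$, which proves Lemma \ref{lem:compact}.

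For the lower bound on $\Ls$, note that $f\cos\varphi$ is a Dirichlet test function on one half of $\Omega$, with Rayleigh quotient $D(u)/N(u)$. The Faber--Krahn inequality gives $\Ls\geq(8\pi^4/3)^{1/3}>6.38$.

For the upper bound, start from the unit ball, where $\ls=4.4934\ldots$ is the first positive root of $\tan x=x$. There $w$ is radial in $\RR^5$, so $w_z$ accounts for one fifth of $D(u)$. Dilating horizontally by $2^{1/6}$ and vertically by $2^{-1/3}$ multiplies $J$ by $3\cdot4^{1/3}/5$. Hence
\[
\Ls\le4.4935\,(4\pi/3)^{1/3}\,(3\cdot4^{1/3}/5)^{1/2}<7.07 .
\]

\end{document}
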